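\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Characteristic Lie algebras and Toda systems]
{Characteristic Lie algebras of polynomial growth and Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B65, 17B67, 17B80, 37K30}
\keywords{Characteristic Lie algebra, hyperbolic system, growth,
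Toda system, graded Lie algebra, Kac--Moody algebra}

\begin{abstract}
Let $\chi(f)$ be the characteristic Lie algebra of a hyperbolic
system $u_{xy}=f(u)$, $u\in\C^r$. Since the work of Leznov, Shabat,
Smirnov and Yamilov, slow growth of $\chi(f)$ has been expected to
single out the integrable systems. We prove this for all analytic
systems without a triangular form, with any number of components.
Such a system has a characteristic Lie algebra of polynomial growth
if and only if it is a Toda system of finite or affine type or a
scalar linear equation. In particular, polynomial growth is always at
most linear. For $r=1$ the only nonlinear cases are the Liouville,
sinh-Gordon and Tzitzeica equations.
\end{abstract}

\maketitle

\section*{Introduction}

Shabat and Yamilov \cite{ShYa} and Leznov, Smirnov and Shabat
\cite{LSS} attached to a hyperbolic system
\begin{equation}\label{system}
u^i_{xy}=f^i(u^1,\dots,u^r),\qquad i=1,\dots,r,
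\end{equation}
a Lie algebra $\chi(f)$ of vector fields with $r+1$ generators, its
characteristic Lie algebra. It is finite-dimensional for the Toda
systems of simple Lie algebras. For the affine Toda systems, among
them the sinh-Gordon and Tzitzeica equations, it is
infinite-dimensional but grows linearly.

These examples led to the conjecture that slow growth of the
characteristic Lie algebra is a criterion of integrability. Zhiber
and Murtazina \cite{ZhM} formalized it for scalar equations by
prescribing explicit bounds on the number of independent commutators.
Habibullin and Gudkova \cite{HG} used a test of the same kind for
discrete models; see also the survey \cite{ZMHS}. Such tests give no
information when only the asymptotic rate of growth is known. For
systems with exponential right-hand sides the asymptotic question is
one about contragredient Lie algebras, and it is covered by the work
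of Kac \cite{Kac68} and of Hoyt and Serganova \cite{HS}. For general
$f$ there is an obstacle, pointed out by Millionshchikov \cite{Mil}.
The classification theorems concern \emph{simple} $\Z$-graded Lie
algebras, whereas $\chi(f)$ is non-negatively graded, and there are
uncountably many positively graded Lie algebras even of linear growth.

In this article we answer the asymptotic question for every
irreducible system (\ref{system}), that is, for every system which
cannot be made block triangular by a linear change of $u$. Theorem
\ref{main} says that \emph{the characteristic Lie algebra of an
irreducible nonlinear system has polynomial growth if and only if the
system is a Toda system of finite or affine type}. The function $f$ is
only assumed to be analytic, and $r$ is arbitrary. The theorem covers
all scalar equations $u_{xy}=f(u)$ and, as a corollary, all real
gradient systems. We do not classify triangular systems (see Example
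\ref{triangular}), and we do not consider right-hand sides depending
on $u_x$ or $u_y$.

The proof rests on Mathieu's classification of simple graded Lie
algebras of finite growth \cite{Mat}. Two steps make it applicable. In
Section \ref{S_red} we replace $f$ by an exponential polynomial with
the same jet of any prescribed order, without increasing the growth.
Then $\chi(f)$ becomes one half of a $\Z$-graded Lie algebra $\g(f)$
with finite-dimensional components, constructed in Section
\ref{S_double}. The algebra $\g(f)$ need not be simple, as one sees
already for $f=u^2$. In Section \ref{S_simple} we show that its least
graded ideal is simple.

The link between exponential systems and contragredient Lie algebras
goes back to \cite{ShYa, LSS}; for affine Toda systems see also
Feigin and Frenkel \cite{FF}. We borrow from \cite{ShYa, ZMHS} the
device of commuting a vector field with the total derivative, and
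from \cite{Kac68} the language of local Lie algebras.

\section{Characteristic Lie algebra of a hyperbolic system}

Let $U=\C^r$, let $\Omega\subset U$ be a ball centered at $0$, and let
$\OO$ be the ring of holomorphic functions on $\Omega$. We fix a
holomorphic map $f:\Omega\to U$. Let $K$ be the field of fractions of
the polynomial ring $\OO[u^i_k\mid k\ge1]$, and put $u^i_0=u^i$. By a
vector field we mean a formal sum
$\sum_{k\ge0}\sum_i a^i_k\,\partial/\partial u^i_k$ with $a^i_k\in K$.
For $h\in U$ and a holomorphic map $g:\Omega\to U$ put
$$
D=\sum_{k\ge0,\,i}u^i_{k+1}\frac{\partial}{\partial u^i_k},\qquad
\partial_h=\sum_i h^i\frac{\partial}{\partial u^i},\qquad
X(g)=\sum_{k\ge1,\,i}D^{k-1}(g^i)\frac{\partial}{\partial u^i_k}.
$$
Evaluation on the coordinates gives
\begin{equation}\label{relations}
[\partial_h,D]=0,\qquad [\partial_h,X(g)]=X(\partial_hg),\qquad
[X(g),D]=\sum_i g^i\frac{\partial}{\partial u^i}.
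\end{equation}

\begin{definition}[\cite{ShYa, LSS}]
The characteristic Lie algebra $\chi(f)$ is the complex Lie algebra
generated by $\partial/\partial u^1,\dots,\partial/\partial u^r$ and
$X(f)$. Its growth function $\gamma_f(n)$ is the dimension of the span
of the commutators of length at most $n$ in these generators. The
growth is polynomial if $\gamma_f(n)\le Cn^N$ for some $C$ and $N$.
\end{definition}

We identify $h$ with $\partial_h$, and the symmetric algebra $S=S(U)$
with the algebra of differential operators with constant coefficients.
Let $V(f)=Sf$ be the span of $f$ and all its partial derivatives. Put
$\chi_0=U$, and for $m\ge1$ let $\chi_m$ be spanned by the commutators
of $m$ fields $X(g)$, $g\in V(f)$. If $u^i_k$ is given weight $k$,
then $\chi_m$ lowers weights by $m$. Hence
$$
\chi(f)=\bigoplus_{m\ge0}\chi_m
$$
is a graded Lie algebra. If $\dim V(f)<\infty$, its growth is
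polynomial exactly when $\dim\chi_m$ is bounded by a polynomial in $m$.

The fields of positive degree annihilate $\OO$. Therefore
(\ref{relations}) and the Jacobi identity give
\begin{equation}\label{lower}
[\chi_m,D]\subset\OO\chi_{m-1},\qquad m\ge1 .
\end{equation}
We will also use the following observation (see \cite{ZMHS}):
\begin{equation}\label{shabat}
Z\in\chi_m,\quad m\ge1,\quad [Z,D]=0\quad\Longrightarrow\quad Z=0 .
\end{equation}
Indeed, in this case $Z(u^i_k)=D^kZ(u^i)=0$.

\begin{lemma}\label{independence}
Elements of $\chi(f)$ that are linearly independent over $\C$ are
linearly independent over $K$.
\end{lemma}

\begin{proof}
First, if $c\in K$ and $D(c)\in\OO$, then $c\in\C$. For otherwise
there is a largest $k\ge0$ such that $c$ depends on some $u^i_k$, and
then $D(c)$ depends on $u^i_{k+1}$.

We prove the lemma for $\chi_0\oplus\dots\oplus\chi_m$ by induction on
$m$, the case $m=0$ being clear. Let $M$ be the $K$-span of
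$\chi_0,\dots,\chi_{m-1}$. By (\ref{lower}), $[M,D]\subset M$. If the
assertion fails for $m$, there are $\C$-independent
$Z_1,\dots,Z_s\in\chi_m$ and $c_j\in K$ with $c_1=1$ and
$Z=\sum c_jZ_j\in M$. Take $s$ minimal. Commuting with $D$ gives
$\sum_{j\ge2}D(c_j)Z_j\in M$, so all the $c_j$ are constant. Thus $Z$
is a non-zero element of $\chi_m\cap M$.

Let $\{Y_a\}$ be a basis of $\chi_{m-1}$. Write $Z=\sum b_aY_a+\cdots$,
where $b_a\in K$ and the dots stand for $K$-multiples of elements of
lower degree. Then $[Z,D]=-\sum D(b_a)Y_a+\cdots$. On the other hand,
$[Z,D]=\sum\varphi_aY_a$ with $\varphi_a\in\OO$ by (\ref{lower}). The
induction hypothesis gives $D(b_a)=-\varphi_a$. So the $b_a$ are
constant and $\varphi_a=0$. This contradicts (\ref{shabat}).
\end{proof}

\begin{remark}
In \cite{ZhM, ZMHS} commutators are counted over a field of functions,
and one speaks of the characteristic Lie ring. By Lemma
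\ref{independence} this gives the same growth function, so our results
hold for both definitions.
\end{remark}

Let $Z\in\chi_m$, $m\ge1$, and write $[Z,D]=\sum\varphi_aY_a$ with
$\varphi_a\in\OO$, $Y_a\in\chi_{m-1}$. By Lemma \ref{independence} the
element
$$
\delta_wZ=\sum\varphi_a(w)Y_a\in\chi_{m-1},\qquad w\in\Omega,
$$
is well defined.

\begin{proposition}\label{delta}
For homogeneous $Z,Z'\in\chi(f)$ of positive degree and $g\in V(f)$:

1) $\delta_wX(g)=g(w)$;

2) $\delta_w[Z,Z']=[\delta_wZ,Z']+[Z,\delta_wZ']$;

3) if $\delta_wZ=0$ for all $w\in\Omega$, then $Z=0$.
\end{proposition}

\begin{proof}
The first statement is (\ref{relations}) and the third is
(\ref{shabat}). The second is the Jacobi identity, since $Z$ and $Z'$
annihilate $\OO$.
\end{proof}

\section{Toda systems and the Zhiber--Shabat theorem}

\begin{definition}
The system (\ref{system}), or the map $f$, is \emph{irreducible} if no
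subspace of $U$ other than $0$ and $U$ is invariant under all Jacobi
matrices $f'(w)$, $w\in\Omega$.
\end{definition}

A subspace $U'$ is invariant precisely when $u \bmod U'$ satisfies a
closed subsystem. Every scalar equation is irreducible.

A generalized Cartan matrix is an integer matrix $A=(A_{ij})$ with
$A_{ii}=2$, with $A_{ij}\le0$ for $i\ne j$, and with $A_{ij}=0$ if and
only if $A_{ji}=0$. An indecomposable one is of finite, affine or
indefinite type. In the first case it is non-degenerate, in the second
it has corank one, and in the third it sends some vector with positive
entries to a vector with negative entries \cite[Theorem 4.3]{Kac}.

\begin{definition}\label{toda}
A \emph{Toda system of finite (affine) type} is a system
$$
u_{xy}=\sum_{i=1}^{\ell}c_i\,e^{\alpha_i(u)}h_i,\qquad c_i\in\C^*,
$$
in which the $h_i$ span $U$, the $\alpha_i$ span $U^*$, and
$A_{ij}=\alpha_j(h_i)$ is an indecomposable generalized Cartan matrix
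of finite (affine) type.
\end{definition}

Here $A$ has rank $r$, so $\ell=r$ in the finite case and $\ell=r+1$
in the affine case. The forms $\alpha_i$ are distinct, and hence
$\dim V(f)=\ell$.

\begin{example}
For $r=1$ the matrix $A$ is of type $A_1$, $A_1^{(1)}$ or $A_2^{(2)}$.
We get the Liouville, sinh-Gordon and Tzitzeica equations, with
right-hand sides
\begin{equation}\label{three}
ae^{\lambda u},\qquad ae^{\lambda u}+be^{-\lambda u},\qquad
ae^{\lambda u}+be^{-2\lambda u},\qquad ab\lambda\ne0 .
\end{equation}
\end{example}

The same list comes from a different test of integrability.

\begin{theorem}[Zhiber, Shabat \cite{ZhSh}]\label{ZS}
A nonlinear scalar equation $u_{xy}=f(u)$ has non-trivial higher
symmetries if and only if $f$ is one of the functions (\ref{three}).
\end{theorem}

The characteristic Lie algebras of the last two equations were
identified with non-negative parts of loop algebras in \cite{Mil},
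where one finds references to earlier descriptions by bases and
relations.

\begin{example}\label{linear}
Let $r=1$ and $f=au+b$. If $a=0$, then $\dim\chi(f)\le2$. If $a\ne0$,
then $[\partial/\partial u_k,X(f)]=a\,\partial/\partial u_{k+1}$. So
$\chi(f)$ is spanned by $X(f)$ and the $\partial/\partial u_k$,
$k\ge0$, and it grows linearly.
\end{example}

\begin{example}\label{triangular}
Consider the reducible system $u_{xy}=e^u$, $v_{xy}=e^{\lambda u}$ with
$\lambda\ne1$. The space $\chi_1$ is spanned by $X_1=X(e^u,0)$ and
$X_2=X(0,e^{\lambda u})$. The fields $(\ad X_1)^kX_2$ differentiate
only the variables $v_j$, and their coefficients involve only the
$u_j$. So they commute, and the growth is at most linear for every
$\lambda$. Thus the conclusion of Theorem \ref{main} fails for
triangular systems.
\end{example}

\section{Reduction to exponential polynomials}\label{S_red}

Let $\bigoplus_{m\ge1}\LL_m$ be the free Lie algebra on the vector
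space $\LL_1=S$. The abelian Lie algebra $\LL_0=U$ acts on $S$ by
multiplication, and hence on the free Lie algebra by derivations. Let
$\LL=\bigoplus_{m\ge0}\LL_m$ be the semidirect sum. By
(\ref{relations}) there is a graded epimorphism
$$
\LL\to\chi(f),\qquad P\mapsto P_f,
$$
which is the identity on $U$ and sends $q\in\LL_1$ to $X(qf)$.

Let $P\in\LL_m$, $m\ge1$. Write it as a combination of commutators of
monomials $q\in S$. For a monomial $q$ and an index $i$, let
$P^{q,i}\in\LL_{m-1}$ be the sum of all expressions obtained by
replacing one entry equal to $q$ with the $i$-th basis vector of
$\LL_0$. These elements do not depend on $f$, and only finitely many
are non-zero. Proposition \ref{delta} gives
\begin{equation}\label{universal}
\delta_wP_f=\sum_{q,i}(qf^i)(w)\,(P^{q,i})_f .
\end{equation}

Denote by $C(f)\subset\OO$ the $S$-module generated by the components
$f^1,\dots,f^r$.

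\begin{lemma}\label{special}
Let $\sigma:C(f)\to\OO$ be a homomorphism of $S$-modules, and let
$\tilde f=(\sigma f^1,\dots,\sigma f^r)$. Then
$\gamma_{\tilde f}(n)\le\gamma_f(n)$ for all $n$.
\end{lemma}

\begin{proof}
It is enough to show that $P_f=0$ implies $P_{\tilde f}=0$ for
$P\in\LL_m$, $m\ge1$. By Proposition \ref{delta}, $P_f=0$ if and only
if the $U$-valued function $\delta_{w_1}\cdots\delta_{w_m}P_f$ vanishes
on $\Omega^m$. Iterating (\ref{universal}), we write this function as
a finite sum
$$
\sum (q_1f^{i_1})(w_1)\cdots(q_mf^{i_m})(w_m)\;h_{q_1,i_1,\dots,q_m,i_m},
$$
where the vectors $h_{q_1,i_1,\dots,q_m,i_m}\in U$ depend only on $P$.
The algebraic tensor power $\OO^{\otimes m}$ embeds in the space of
functions on $\Omega^m$. So $P_f=0$ if and only if the corresponding
tensor in $C(f)^{\otimes m}\otimes U$ is zero. The map
$\sigma^{\otimes m}\otimes1$ takes this tensor to the one for
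$\tilde f$.
\end{proof}

The next statement is an elementary form of the Malgrange--Ehrenpreis
principle that exponential polynomials are dense among the solutions
of a linear system with constant coefficients.

\begin{proposition}\label{approx}
For every $N$ there is a holomorphic map $\tilde f:\Omega\to U$ with
the same $N$-jet at $0$ as $f$, such that $\dim V(\tilde f)<\infty$ and
$\gamma_{\tilde f}\le\gamma_f$.
\end{proposition}

\begin{proof}
The $S$-module $C=C(f)$ is finitely generated. Let $0\ne c\in C$, and
let $\mathfrak m$ be a maximal ideal of $S$ containing the annihilator
of $c$. By Krull's intersection theorem, $c\notin\mathfrak m^kC$ for
some $k$. Hence the linear forms on $C$ that vanish on a submodule of
finite codimension separate the points of $C$. They form a vector
space, so their restrictions to a finite-dimensional subspace of $C$
fill its dual.

Choose such a form $\lambda$ with $\lambda(qf^i)=(qf^i)(0)$ for all $i$
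and all $q\in S$ of degree at most $N$. It factors through a
finite-dimensional quotient module $\bar C$, on which $e^w$ is defined
for $w\in U$. Put $(\sigma c)(w)=\lambda(e^w\bar c)$. Then $\sigma$ is a
homomorphism of $S$-modules with finite-dimensional image, and
$(q\,\sigma f^i)(0)=\lambda(qf^i)$. Now apply Lemma \ref{special}.
\end{proof}

\section{The $\Z$-graded Lie algebra $\g(f)$}\label{S_double}

In this section $\dim V(f)<\infty$. Let $B=S/\{q\mid qf=0\}$. This is
a finite-dimensional commutative algebra, isomorphic to $V(f)$ as an
$S$-module. Define $\tau:B\to U$ by $\tau(b)=(bf)(0)$. If
$\tau(ab)=0$ for all $a$, then $bf$ has zero Taylor series, so $b=0$.

Put $\g_0=U$ and take two copies $\g_1=E(B)$, $\g_{-1}=F(B)$ of the
space $B$. The brackets
\begin{equation}\label{local}
\begin{gathered}
{[h,h']}=0,\qquad [h,E(b)]=E(hb),\qquad [h,F(a)]=-F(ha),\\
[F(a),E(b)]=\tau(ab)
\end{gathered}
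\end{equation}
satisfy the Jacobi identity whenever all its terms are defined. Thus
$\g_{-1}\oplus\g_0\oplus\g_1$ is a local Lie algebra.

\begin{proposition}[Kac \cite{Kac68}]\label{minimal}
Every local Lie algebra is the part of degrees $-1,0,1$ of a unique
$\Z$-graded Lie algebra which it generates and in which every non-zero
graded ideal meets it non-trivially. The positive and negative parts
of this algebra are generated by the components of degree $1$ and $-1$
respectively.
\end{proposition}

Let $\g=\g(f)=\bigoplus_{j\in\Z}\g_j$ be the algebra obtained from
(\ref{local}). Its components are finite-dimensional. The map
$E(b)\leftrightarrow F(b)$, $h\mapsto-h$ respects (\ref{local}). By
uniqueness it extends to an involutive automorphism $\theta$ with
$\theta\g_j=\g_{-j}$. Moreover,
\begin{equation}\label{transitive}
z\in\g_m,\quad m\ge1,\quad[\g_{-1},z]=0\quad\Longrightarrow\quad z=0 .
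\end{equation}
For $m=1$ this is the property of $\tau$ noted above. For $m\ge2$ such
elements $z$ generate a graded ideal lying in degrees $\ge m$, which
must be zero.

\begin{proposition}\label{half}
The graded Lie algebras $\chi(f)$ and $\bigoplus_{m\ge0}\g_m$ are
isomorphic.
\end{proposition}

\begin{proof}
Let $P\mapsto P_E$ be the epimorphism from $\LL$ to
$\bigoplus_{m\ge0}\g_m$ which is the identity on $U$ and sends
$q\in\LL_1$ to $E(q)$. We show by induction on the degree that $P_E=0$
if and only if $P_f=0$. This is clear in degree zero. In positive
degree, (\ref{local}) and the Leibniz rule give
$$
[F(a),P_E]=\sum_{q,i}(aqf^i)(0)\,(P^{q,i})_E,\qquad a\in S .
$$
By the induction hypothesis, all these elements vanish if and only if
all Taylor coefficients at $w=0$ of the right-hand side of
(\ref{universal}) vanish. The first condition means $P_E=0$, by
(\ref{transitive}). The second means $P_f=0$, by Proposition
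\ref{delta}.
\end{proof}

\begin{example}\label{todagrowth}
Let $f=\sum_{i=1}^\ell e^{\alpha_i(u)}v_i$ with distinct
$\alpha_i\in U^*$ and non-zero $v_i\in U$. Then $B=\C^\ell$. Its
primitive idempotents give bases $E_i$, $F_i$ of $\g_{1}$, $\g_{-1}$
with
\begin{equation}\label{chevalley}
[h,E_i]=\alpha_i(h)E_i,\quad [h,F_i]=-\alpha_i(h)F_i,\quad
[F_i,E_j]=\delta_{ij}v_i .
\end{equation}
Suppose that $f$ defines a Toda system with matrix $A$. After rescaling
the $F_i$, these are the relations between the Chevalley generators of
the derived Kac--Moody algebra of $A$ modulo its center. That algebra
has the property of Proposition \ref{minimal} by
\cite[Lemma 1.5]{Kac}. We recover the known isomorphism
$\chi(f)\cong U\ltimes\mathfrak n_+(A)$, where $\mathfrak n_+(A)$ is
graded by height. In the finite case it is finite-dimensional. In the
affine case the dimensions of its components are positive and bounded
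\cite[Chapters 6--8]{Kac}, so the growth is linear.
\end{example}

\section{Simplicity of the least ideal}\label{S_simple}

In this section $f$ is irreducible, $\dim V(f)<\infty$, and $f$ is not
a polynomial of degree $\le1$. No assumption on growth is made. Let $I$
be the ideal of $\g=\g(f)$ generated by $U$. It is graded and
$\theta$-invariant, and $I_0=U$.

\begin{lemma}\label{least}
Every non-zero graded ideal of $\g$ contains $I$. Moreover, $[I,I]=I$,
and the centralizer of $I$ in $\g$ is zero.
\end{lemma}

\begin{proof}
Let $J$ be a non-zero graded ideal. By (\ref{transitive}) and its image
under $\theta$, we have $J_0\ne0$. For $h\in J_0$ and $a\in B$,
$$
(a\,\partial_hf)(0)=[F(a),[h,E(1)]]\in J_0 .
$$
So $f'(w)J_0\subset J_0$ for all $w$, and $J_0=U$ by irreducibility.

Choose $h,h'\in U$ with $\partial_{h'}\partial_hf\ne0$. Then
$[h',[h,E(1)]]=E(h'h)$ is a non-zero element of $[I,I]$. Both $[I,I]$
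and the centralizer of $I$ are graded ideals of $\g$. The former is
non-zero and the latter does not contain $I$, which proves the
remaining statements.
\end{proof}

A graded Lie algebra is called \emph{graded simple} if it is
non-abelian and has no graded ideals other than $0$ and itself. A
minimal ideal need not be simple. The standard example, familiar from
Block's work on differentiably simple rings \cite{Block}, is
$\s\otimes\C[t]$ inside its semidirect sum with $\C\,d/dt$, where $\s$
is simple. Here the involution $\theta$ excludes such examples.

\begin{theorem}\label{simple}
The Lie algebra $I$ is graded simple.
\end{theorem}

\begin{proof}
1) \emph{Powers of a proper ideal.} Let $J$ be a graded ideal of $I$.
Put $J^1=J$ and $J^{k+1}=[J,J^k]$; these are again graded ideals of
$I$. Since $[\g,J]\subset I$, the Leibniz rule and induction give
$[\g,J^{k+1}]\subset J^k$ for $k\ge1$. So $\bigcap_kJ^k$ is a graded
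ideal of $\g$. If $J\ne I$, it is zero by Lemma \ref{least}. As the
components of $I$ are finite-dimensional, we conclude:
\begin{equation}\label{powers}
\text{if } J\ne I,\text{ then for each } j
\text{ we have } (J^k)_j=0\text{ for all large }k .
\end{equation}

2) \emph{Existence of a maximal ideal.} Let $U^{(n)}$ be spanned by the
elements $(\ad z_1)\cdots(\ad z_s)h$, where $0\le s\le n$, $h\in U$ and
$z_i\in\g_{-1}\oplus\g_0\oplus\g_1$. These are increasing
finite-dimensional graded subspaces with union $I$. Since
$U\subset[I,I]$, there is $c$ with $U\subset[U^{(c)},U^{(c)}]$. The
Leibniz rule then gives
$$
U^{(2c)}\subset\sum_{a+b\le2c}[U^{(c+a)},U^{(c+b)}]
\subset[U^{(3c)},U^{(2c)}],
$$
because the smaller of $a,b$ is at most $c$. Let $J$ be the ideal of
$I$ generated by $U^{(3c)}$. By induction, $U^{(2c)}\subset J^k$ for
all $k$, so $J=I$ by (\ref{powers}).

Thus $I$ is finitely generated as an ideal of itself. By Zorn's lemma
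it has a maximal proper graded ideal $R$. The quotient $Q=I/R$ is
perfect and graded simple. It remains to show that $R=0$.

3) \emph{The ideal $R$ is $\theta$-invariant.} Otherwise
$I=R+\theta R$, and then $I=I^{2k}\subset R^k+(\theta R)^k$ for every
$k$. In degree zero this contradicts (\ref{powers}).

4) \emph{The ideal $R$ is zero.} Suppose it is not. By Lemma
\ref{least}, $R$ is not an ideal of $\g$. It is stable under
$\g_0\subset I$, so it is not stable under one of $\g_1$, $\g_{-1}$. By
step 3 we can choose $x\in\g_1$ and $y=\theta x$ so that both maps
$$
\bar x,\bar y:R\to Q,\qquad
\bar x(z)=[x,z]\bmod R,\quad \bar y(z)=[y,z]\bmod R,
$$
are non-zero. They are homomorphisms of $I$-modules, because
$[[\g,I],R]\subset R$. They are also homogeneous, so they are
surjective, and their kernels are maximal graded submodules of $R$.

Apply the operator $T_k=(\ad y)^k(\ad x)^k$ to a commutator
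$$
[z_1,\dots,z_{2k}]=[z_1,[z_2,\dots[z_{2k-1},z_{2k}]\dots]],
\qquad z_i\in R,
$$
and expand by the Leibniz rule. A term in which some $z_i$ is left
untouched lies in $R$. In the other terms each $z_i$ is hit exactly
once. Therefore
\begin{equation}\label{leibniz}
T_k[z_1,\dots,z_{2k}]\bmod R=(k!)^2\sum_{\Sigma}
[s^\Sigma_1,\dots,s^\Sigma_{2k}],
\end{equation}
where $\Sigma$ runs over the $k$-element subsets of $\{1,\dots,2k\}$,
and $s_i^\Sigma$ is $\bar x(z_i)$ for $i\in\Sigma$ and $\bar y(z_i)$
for $i\notin\Sigma$.

If $\ker\bar x\ne\ker\bar y$, then
$\bar x(\ker\bar y)=\bar y(\ker\bar x)=Q$. Take $z_1,\dots,z_k$ in
$\ker\bar y$ and $z_{k+1},\dots,z_{2k}$ in $\ker\bar x$. Then only one
term of (\ref{leibniz}) survives, and it is an arbitrary commutator of
$2k$ elements of $Q$.

If $\ker\bar x=\ker\bar y$, then $\bar y=\phi\,\bar x$ for an
automorphism $\phi$ of the adjoint module $Q$. It satisfies
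$\phi[s,s']=[\phi s,s']=[s,\phi s']$, so (\ref{leibniz}) equals
$(2k)!\,\phi^k[\bar x(z_1),\dots,\bar x(z_{2k})]$.

Since $Q$ is perfect, in both cases $T_k$ induces a surjection
$R^{2k}\to Q$. This surjection preserves degrees. By (\ref{powers}),
every component of $Q$ is zero, a contradiction.
\end{proof}

\section{Mathieu's theorem and the action of $U$}

\begin{theorem}[Mathieu \cite{Mat}]\label{mathieu}
Let $L=\bigoplus_{j\in\Z}L_j$ be a graded simple complex Lie algebra
with $\dim L_j\le C(1+|j|)^N$. Then $L$ is one of the following:

a) a finite-dimensional simple Lie algebra;

b) a loop algebra, possibly twisted, of a finite-dimensional simple Lie
algebra;

c) the Witt algebra $\C[z,z^{-1}]\,d/dz$;

d) a Lie algebra of polynomial vector fields of Cartan type, in which
case the grading is bounded from one side.
\end{theorem}

We need three standard facts about these algebras. The centroid of a
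loop algebra $L$ of $\s$ is a Laurent polynomial ring $\C[t,t^{-1}]$,
the algebra $L$ is a free module over it, and $L/(t-1)L\cong\s$ (see
\cite{ABP}). If the fixed subalgebra of a finite order automorphism of
$\s$ is abelian, then it lies in a Cartan subalgebra
\cite[Lemma 8.1]{Kac}. The automorphisms of the Witt algebra come from
the substitutions $z\mapsto\lambda z^{\pm1}$, so each of its
$\Z$-gradings is a multiple of the standard one.

\begin{proposition}\label{toral}
Let $f$ be as in Section \ref{S_simple}, and let $\chi(f)$ have
polynomial growth. Then
$$
f=\sum_{i=1}^\ell e^{\alpha_i(u)}v_i
$$
with distinct non-zero $\alpha_i\in U^*$ and non-zero $v_i\in U$.
Moreover, $U$ acts diagonalizably on $\g(f)$, with finitely many
weights.
\end{proposition}

\begin{proof}
By Proposition \ref{half} and the symmetry $\theta$, the numbers
$\dim I_j$ are polynomially bounded. By Theorem \ref{simple} we may
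apply Theorem \ref{mathieu} to $I$. Case d) is impossible, since
$\dim I_j=\dim I_{-j}$ and the algebras of Cartan type are
infinite-dimensional.

1) \emph{$U$ acts diagonalizably on $I$.} In case a) the grading is
given by a semisimple element of $I$. Its centralizer $U$ contains a
Cartan subalgebra and is abelian, so it is a Cartan subalgebra. In
case c) we have $U=\C\,z\,d/dz$.

In case b) the grading defines an action of $\C^*$ on $I$, and hence on
the centroid $\C[t,t^{-1}]$. An automorphism of this ring sends $t$ to
a multiple of $t^{\pm1}$, and every element of $\C^*$ is a square. So
$\C^*$ rescales $t$, that is, $t$ is homogeneous of some degree $m$. We
have $m\ne0$, because $t$ has no eigenvectors in $I$. Thus
$\s=I/(t-1)I$ is graded by $\Z/m\Z$, and each $I_j$ maps isomorphically
onto the component of degree $j \bmod m$. In particular $|m|\ge2$, as
$\s$ is not abelian, and $U$ is the fixed subalgebra of a finite order
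automorphism of $\s$. So $U$ acts diagonalizably on $\s$, and
therefore on $I$, with the same finite set of weights.

2) \emph{$f$ is a sum of exponentials.} The centralizer of $I$ is zero,
so the $U$-module $\g_1$ embeds in
$\prod_j\operatorname{Hom}(I_j,I_{j+1})$. Hence $U$ acts diagonalizably
on $\g_1\cong V(f)$. The common eigenvectors of the $\partial_h$ are
the maps $e^{\alpha(u)}v$. So $f$ is as in Example \ref{todagrowth},
and (\ref{chevalley}) holds.

3) \emph{No exponent is zero.} Suppose that $\alpha_i=0$. Then
$\ad E_i$ and $\ad F_i$ are derivations of $I$ that preserve the weight
spaces of $U$, and their commutator is $-\ad v_i$. In cases a) and c)
the weight spaces are finite-dimensional. Taking traces, we get
$\beta(v_i)=0$ for every weight $\beta$. In case b) the commutators of
these derivations with $t$ are elements of the centroid of degrees
$m\pm1$. They vanish, because $m$ does not divide $m\pm1$. So the
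derivations descend to $\s$, where we take traces as before. In all
cases $v_i$ centralizes $I$. Hence $v_i=0$, a contradiction.

4) Now $E_i\in[U,E_i]\subset I$, and likewise $F_i\in I$, so $\g=I$.
The Witt algebra is not generated by its components of degrees
$-1,0,1$. This leaves cases a) and b), in which the set of weights is
finite.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $u_{xy}=f(u)$ be an irreducible system with a holomorphic
right-hand side $f:\Omega\to\C^r$. Its characteristic Lie algebra has
polynomial growth if and only if one of the following holds:

1) $r=1$ and $f=au+b$;

2) the system is a Toda system of finite type;

3) the system is a Toda system of affine type.

\noindent
The algebra $\chi(f)$ is finite-dimensional in case 2) and in case 1)
with $a=0$. In the other listed cases it grows linearly.
\end{theorem}

\begin{proof}
The growth in the listed cases was found in Examples \ref{linear} and
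\ref{todagrowth}. Conversely, let $\chi(f)$ have polynomial growth. If
$f$ is a polynomial of degree $\le1$, then the constant matrix $f'$ has
an eigenvector, and irreducibility gives $r=1$. Assume from now on
that $f$ is not of this form.

\emph{Suppose first that $\dim V(f)<\infty$.} Then Proposition
\ref{toral} applies. Write $\g_j^\beta$ for the subspace of $\g_j$ of
weight $\beta$. The weights span $U^*$, since the center of $\g$ is
zero. There are finitely many of them and $\alpha_i\ne0$, so each
subspace
\begin{equation}\label{string}
\bigoplus_{k\in\Z}\g_{j+k}^{\beta+k\alpha_i}
\end{equation}
is finite-dimensional. It is stable under $E_i$ and $F_i$. If
$\alpha_i(v_i)=0$, then $v_i=[F_i,E_i]$ acts on it by the scalar
$\beta(v_i)$ and with trace zero. Then all weights vanish on $v_i$,
which is impossible. So we can put
$$
h_i=\frac{2v_i}{\alpha_i(v_i)},\qquad A_{ij}=\alpha_j(h_i).
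$$
The elements $E_i$, $h_i$, $-2F_i/\alpha_i(v_i)$ form an
$\mathfrak{sl}_2$-triple, and $\g$ is a sum of the finite-dimensional
modules (\ref{string}) over it. For $j\ne i$ the vector $E_j$ is killed
by $F_i$ and has $h_i$-weight $A_{ij}$. Hence $A_{ij}$ is a
non-positive integer, and it is zero if and only if $[E_i,E_j]=0$. The
last condition is symmetric in $i$ and $j$, so $A$ is a generalized
Cartan matrix.

We have $f'(w)h=\sum_i\alpha_i(h)e^{\alpha_i(w)}v_i$. So the span of the
$h_i$ and the common kernel of the $\alpha_i$ are invariant under all
$f'(w)$. By irreducibility, the $h_i$ span $U$ and the $\alpha_i$ span
$U^*$. If $A$ split into two blocks, the $h_i$ of the first block would
span a non-zero invariant subspace annihilated by the $\alpha_j$ of the
second. Thus $A$ is indecomposable.

By the representation theory of $\mathfrak{sl}_2$, the reflections
$\beta\mapsto\beta-\beta(h_i)\alpha_i$ of $U^*$ permute the weights.
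They therefore generate a finite group, which preserves a positive
definite Hermitian form on $U^*$. With respect to this form,
$$
A_{ij}=\frac{2(\alpha_j,\alpha_i)}{(\alpha_i,\alpha_i)} .
$$
So $A$ is the product of a positive diagonal matrix and a real positive
semidefinite matrix. Such a matrix cannot send a vector with positive
entries to a vector with negative entries. Hence $A$ is of finite or
affine type, and we have a Toda system with $c_i=\alpha_i(v_i)/2$.

This proves the theorem when $V(f)$ is finite-dimensional. Note that
$\dim V(f)\le r+1$ in all three cases.

\emph{Suppose now that $\dim V(f)=\infty$.} Choose $r+2$ linearly
independent partial derivatives of $f$. Their independence is detected
by a finite jet of $f$ at $0$. The same is true of irreducibility,
because the span of the matrices $f'(w)$ is spanned by finitely many
Taylor coefficients of $f'$. Proposition \ref{approx} with large $N$
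therefore gives an irreducible map $\tilde f$ such that
$\chi(\tilde f)$ has polynomial growth and
$r+2\le\dim V(\tilde f)<\infty$. This contradicts the case already
proved.
\end{proof}

Comparing with Theorem \ref{ZS}, we see that for scalar equations the
growth test and the symmetry test agree.

\begin{corollary}
For a nonlinear analytic equation $u_{xy}=f(u)$ with one unknown
function, the following are equivalent:

1) $\chi(f)$ has polynomial growth;

2) $\chi(f)$ has at most linear growth;

3) the equation has non-trivial higher symmetries;

4) it is the Liouville, the sinh-Gordon or the Tzitzeica equation
(\ref{three}).
\end{corollary}

For systems given by a real potential, irreducibility need not be
assumed.

\begin{corollary}
Let $W$ be a real analytic function near the origin of the Euclidean
space ${\mathbb R}^r$. The characteristic Lie algebra of the system
$u_{xy}=\nabla W(u)$ has polynomial growth if and only if the system is
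an orthogonal direct sum of scalar equations $u_{xy}=au+b$ and of
systems whose complexifications are Toda systems of finite or affine
type.
\end{corollary}

\begin{proof}
The Hessians of $W$ are symmetric. So ${\mathbb R}^r$ is an orthogonal
sum of minimal subspaces invariant under all of them, and the system
splits accordingly. The characteristic Lie algebra of a direct sum
embeds in the direct sum of the algebras of the summands and projects
onto each of them. We may therefore assume that there is only one
summand. By Theorem \ref{main}, it is enough to prove that its
complexification is irreducible.

If it is not, the commutant of the Hessians is a real division algebra
larger than ${\mathbb R}$. The commutant is closed under transposition,
and its symmetric elements are scalar. So it contains a skew-symmetric
$J$ with $J^2=-1$. The third derivative $T$ of $W$ at any point is a
symmetric trilinear form with $T(Ja,b,c)=-T(a,Jb,c)$. Hence
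$$
T(Ja,b,c)=-T(a,Jb,c)=T(a,b,Jc)=-T(Ja,b,c),
$$
and $T=0$. The Hessian is then constant and has a real eigenvector.
This forces $r=1$, which is incompatible with the existence of $J$.
\end{proof}

\end{document}
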